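# Torsion in the cohomology of paramodular threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integral cohomology of the paramodular group $\Gamma_t$ and of the moduli space $\mathcal A_t$ of $(1,t)$-polarized abelian surfaces. For every $t$ and every prime $\ell\nmid 30t$ we prove that the cohomology of a smooth projective model of $\mathcal A_t$ has no $\ell$-torsion in any degree. The same holds for its Brauer group. We also determine $H_2(\Gamma_t,\mathbb Z_\ell)$ and show that every paramodular cusp form of weight 3 in characteristic $\ell$ lifts to characteristic zero. No localization at a maximal ideal of the Hecke algebra is made.

## Introduction

The subject of this paper is torsion on the Siegel threefolds $\mathcal A_t=\Gamma_t\backslash\mathbb H_2$. Gritsenko and Hulek [GH] proved that
$$H_1(\Gamma_t,\mathbb Z)\cong\mathbb Z/(t,12)\times\mathbb Z/(2t,12),$$
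and thereby found the torsion of the Picard group of the moduli stack. On a smooth projective threefold, the torsion not accounted for by $H_1$ is governed by the torsion of $H_2$, which is the Artin–Mumford invariant. It also controls whether canonical forms, here cusp forms of weight 3, lift from positive characteristic. Our main result is

**Theorem 0.1.** *Let $t\ge1$, and let $\ell$ be a prime not dividing $30t$.*

1. *Every class in $H^2(\Gamma_t,\mathbb F_\ell)$ is the first Chern class of a line bundle on the moduli stack. The module $H_2(\Gamma_t,\mathbb Z_\ell)$ is free of rank $1+s(t)$, where $s(t)$ is the dimension of the space of skew-holomorphic Jacobi cusp forms of weight $3$ and index $t$.*
2. *For any smooth projective model $\widetilde{\mathcal A}_t$ of $\mathcal A_t$, the groups $H^i(\widetilde{\mathcal A}_t,\mathbb Z)$ and $\operatorname{Br}(\widetilde{\mathcal A}_t)$ have no $\ell$-torsion.*
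3. *Every cusp form of weight $3$ for $\Gamma_t$ in characteristic $\ell$ lifts to characteristic zero.*

With rational coefficients, $H^2$ of Siegel threefolds was described by Weissauer [We] and He–Hoffman [HH]. Their automorphic methods do not see torsion. For $t=1$ the integral cohomology was computed by Brownstein and Lee [BL].

General theorems on torsion assume either a sufficiently regular coefficient system (Lan–Suh [LS]) or a generic system of Hecke eigenvalues (Mokrane–Tilouine [MT], Caraiani–Scholze [CS], Hamann–Lee [HL]). They show that the cohomology vanishes outside the middle degree. They do not apply here, since $H^2$ is large and entirely non-generic. The lifting theorems obtained from Kodaira-type vanishing ([St], [LS]) begin above the canonical weight 3.

The proof occupies three sections. In §1 we show that a central extension of $\Gamma_t$ is detected on Humbert surfaces of discriminant $n^2$, with $n$ prime. Primes are used to put vectors in general position, an idea taken from work on the congruence subgroup problem [BMS]. In §2 we deduce that $H^2(\Gamma_t,\mathbb F_\ell)$ is unramified outside $\ell$, and that the Galois group acts on it as it does on divisor classes. This follows the strategy of Fontaine [Fo] and uses a theorem of Vatsal and Ohta. In §3 we attach a first Fourier–Jacobi coefficient to such a class. It lies in Borcherds' obstruction group [Bo], and we show that it determines the class.

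## §1. Central extensions of the paramodular group

Throughout, $\ell\nmid30t$ and $\mathbb F=\mathbb F_\ell$. Let $\Lambda=\langle e_1,f_1\rangle\perp\langle e_2,f_2\rangle$ carry the alternating form $w$ with $w(e_1,f_1)=1$ and $w(e_2,f_2)=t$. Put
$$\Gamma=Sp(\Lambda,w)\cong\Gamma_t,\qquad W=H^2(\Gamma,\mathbb F).$$
A vector $v$ is *unimodular* if $w(v,\Lambda)=\mathbb Z$. These vectors form the orbit of $e_1$. We write $J_v$ for the stabilizer of a vector $v$. Put
$$\Lambda_0=\{x\in\Lambda: w(x,\Lambda)\subset6t\mathbb Z\}=\langle6te_1,6tf_1,6e_2,6f_2\rangle .$$
Let $\Gamma^\circ$ and $\Gamma[3]$ be the kernels of the actions of $\Gamma$ on $\Lambda/\Lambda_0$ and $\Lambda/3\Lambda$.

**Lemma 1.1.** *(1) $H^1(J_v,\mathbb F)=H^2(J_v,\mathbb F)=0$ for $v=e_1,e_2$.*

*(2) The groups $\Gamma$, $\Gamma^\circ$ and $\Gamma[3]$ have $H^1(\,\cdot\,,\mathbb F)=0$, and $W\to H^2(\Gamma^\circ,\mathbb F)$ is injective.*

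*Proof.* We have $J_v=SL_2(\mathbb Z)\ltimes H$, where $H$ is a Heisenberg group whose commutator subgroup has index $2t$ in the centre. The element $-1$ acts by $-1$ on $H^1(H,\mathbb F)$ and $H^2(H,\mathbb F)$, and $SL_2(\mathbb Z)$ is $\mathbb F$-acyclic. This gives (1).

By the congruence subgroup property [BMS], a homomorphism to $\mathbb F$ factors through the product of the $p$-adic closures. For $p\nmid6t$ the closure is the perfect group $Sp_4(\mathbb Z_p)$. For $p=2,3$ its order involves only $2,3,5$. For the other $p\mid t$ it is an extension of a product of copies of $SL_2(\mathbb F_p)$ by a pro-$p$ group. Hence $H^1=0$.

The quotient $\Gamma/\Gamma^\circ$ is a product of a group of order prime to $\ell$ and of groups $SL_2(\mathbb Z/p^a)$ with $p\ne\ell$. Each of the latter has a cyclic $\ell$-Sylow subgroup inverted by its normalizer, so its $H^1$ and $H^2$ vanish. The injectivity follows from the Hochschild–Serre spectral sequence. ∎

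We call a prime $n$ *admissible* if $n\nmid6t\ell$ and $n\not\equiv1\pmod\ell$. A *plane of level $n$* is a primitive sublattice $P$ of rank 2 with $w(P,P)=n\mathbb Z$. The lattice $\Lambda$ is obtained from $P\oplus P^\perp$ by gluing along an anti-isometry modulo $n$. Hence these planes form one orbit, and the pointwise stabilizer of $P$ is the principal congruence subgroup $\Gamma(n)\subset SL(P^\perp)$.

A class $\kappa\in W$ defines a central extension $\widetilde\Gamma$ of $\Gamma$ by $\mathbb F$. By Lemma 1.1, each unimodular $v$ has a unique splitting $s_v:J_v\to\widetilde\Gamma$. These splittings are compatible with conjugation.

**Theorem 1.2.** *Suppose that $s_v=s_{v'}$ on $J_v\cap J_{v'}$ whenever $v,v'$ is a basis of a plane of sufficiently large admissible level. Then $\kappa=0$.*

We need a statement on general position.

**Lemma 1.3.** *Let $x_0\in\Lambda$. Let $v_1,\dots,v_m$, with $m\le4$, be pairwise non-proportional unimodular vectors with $w(x_0,v_i)\equiv\pm1\pmod{6t}$. Let $P_j$ be at most four primitive sublattices of rank $\le2$, with $x_0\notin P_j+p\Lambda$ for $p=2,3$. Then there is an $x\in x_0+\Lambda_0$, primitive in every $\Lambda/P_j$, such that the $|w(x,v_i)|$ are distinct, arbitrarily large admissible primes.*

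*Proof.* Fix an open cone on which the forms $w(x,v_i)$ have constant signs $\epsilon_i$. Modulo each prime $p$, the vector $x$ must avoid the hyperplanes $v_i^\perp$ and the subspaces $P_j$.

- For $p=2,3$ this is automatic.
- For the other $p\mid t$, the vector ranges over an affine plane which misses the hyperplanes and meets each $P_j$ in at most a line.
- For the remaining primes, $4/p+4/p^2<1$.

Modulo $\ell\ge7$ we can also rescale $x$ so that no $\epsilon_iw(x,v_i)$ equals $1$. Thus there is no local obstruction.

Impose the conditions coming from the $P_j$ only for $p\le p_0$. By the theorem of Green and Tao on at most four linear forms [GT, Cor. 1.7], the number of solutions of size $\le R$ is at least $cR^4/\log^mR$ for large $R$, with $c>0$ independent of $p_0$.

We now discard the $x$ lying in $P_j+p\Lambda$ for some $p>p_0$. The upper bound sieve shows that the primes $p\le\log^5R$ remove $O(R^4/(p_0\log^mR))$ solutions. The larger primes remove $O(R^4/\log^5R)$ by trivial counting. Bounded or equal values of the forms account for $O(R^3)$ vectors. Take $p_0$ large. ∎

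*Proof of Theorem 1.2.* A *label* is an integer $\equiv1\pmod{6t}$ whose absolute value is a sufficiently large admissible prime. An *edge* is an ordered basis $(v,v')$ of a primitive plane such that $w(v,v')$ is a label.

**Step 1: Holonomy.** The fibres $L_v$ of $\widetilde\Gamma/s_{e_1}(J_{e_1})\to\Gamma/J_{e_1}$ are $\mathbb F$-torsors, and $s_v(J_v)$ acts trivially on $L_v$. By hypothesis we can choose a $\widetilde\Gamma$-equivariant family of isomorphisms $\theta_{vv'}:L_v\to L_{v'}$ along the edges.

A *triangle* is a basis $(a,b,c)$ of a primitive sublattice $S$ for which
$$x=w(b,c),\qquad y=w(c,a),\qquad z=w(a,b)$$
are labels of distinct absolute values. Since they are coprime, $S$ is the sum of a unimodular plane and the span of a primitive vector in its complement. Hence $(x,y,z)$ determines the orbit of the triangle. The holonomy
$$f(x,y,z)=\theta_{ca}\theta_{bc}\theta_{ab}\in\mathbb F$$
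therefore depends only on the labels. It is invariant under cyclic permutation.

**Step 2: The holonomy is a coboundary.** We show that $f(x,y',z)-f(x,y,z)$ is independent of $x$ and $z$. Put $d=(y'-y)/t$, an even number. Let $\gamma$ be the transvection $f_2\mapsto f_2+de_2$. For an integer $m$ with $t\mid x+my$, put
$$a=e_1+f_2,\quad b=me_1+(x+z+my)f_1+\frac{x+my}t\,e_2,\quad c=-yf_1+f_2,\quad c'=\gamma c .$$
The triples $(a,b,c)$ and $(a,b,c')$ have labels $(x,y,z)$ and $(x,y',z)$. Modulo $\langle a,c\rangle$ we have
$$b\equiv(x+z)f_1+\frac{x+my}t\,e_2 ,$$
and the same formula with $y'$ holds modulo $\langle a,c'\rangle$.

Since $x+z\equiv2\pmod{6t}$, an odd prime $p\mid x+z$ is at least $5$ and does not divide $tx$. So we can choose $m$ such that:

- no such $p$ divides $m(x+my)(x+my')$;
- $(x+my)/t$ is odd;
- $m\equiv2\pmod4$ if $t$ is odd.

Then both triples are triangles. Moreover $b$ lies in the $J_{e_2}$-orbit of $b_0$, where $b_0=e_1$ for even $t$ and $b_0=2e_1+e_2$ for odd $t$.

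The element $\gamma$ is central in $J_{e_2}$, and the extension splits over $J_{e_2}$. Thus $\tilde\gamma=s_b(\gamma)$ equals $s_{b_0}(\gamma)$ and does not depend on $x,z$. Equivariance gives $\theta_{bc'}=\tilde\gamma\theta_{bc}$, so that
$$f(x,y',z)-f(x,y,z)=\theta_{c'a}\,\tilde\gamma\,\theta_{ca}^{-1}.$$
This proves the claim. By cyclic symmetry, $f=h(x)+h(y)+h(z)$ for some function $h$; a constant can be absorbed because $\ell\ne3$. After correcting $\theta$ by $h$, all triangles have trivial holonomy.

**Step 3: A splitting.** Let $V_1,V_2,V_3$ be the sets of primitive vectors congruent modulo $\Lambda_0$ to $e_1$, $f_1$ and $-e_1-f_1+e_2$ respectively. Consider the bipartite graph formed by the edges from $V_1$ to $V_2$.

By Lemma 1.3, any three vertices on one side have a common neighbour. So the graph is connected and its first homology is generated by quadrilaterals. By the same lemma, each quadrilateral has an apex in $V_3$ which forms a triangle with each of its four edges. Hence $\theta$ has trivial holonomy on the graph.

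The flat sections form an $\mathbb F$-torsor on which the preimage of $\Gamma^\circ$ acts. This splits the extension over $\Gamma^\circ$, and Lemma 1.1 gives $\kappa=0$. ∎

## §2. The Galois action on $H^2$

Let $\mathcal X$ be the moduli stack of $(1,t)$-polarized abelian surfaces over $\mathbb Z[1/t]$. Then $W=H^2(\mathcal X_{\overline{\mathbb Q}},\mathbb F)$ is a module over $G_{\mathbb Q}$. We use the toroidal theory of [FC] and [La1].

Let $\mathcal X'=\mathcal X\cup D_1\cup D_2$ be the partial compactification by the degenerations of toric rank one belonging to $e_1$ and $e_2$. (For $t=1$ the two divisors coincide.) Apart from the trivially acting group $\pm1$, each $D_i$ is the universal elliptic curve. Its conormal bundle has degree $2t$ on the fibres. By Lemma 1.1 and excision,
$$W=H^2(\mathcal X',D_1\cup D_2)=\ker\bigl(H^2(\mathcal X')\to H^2(D_1\cup D_2)\bigr).\tag{2.1}$$
Unless otherwise indicated, cohomology is geometric and has coefficients in $\mathbb F$.

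We identify $T=(N,r,M)\in\mathbb Z^3$ with the form $NX^2+rXY+tMY^2$ on $\mathbb Ze_1\oplus\mathbb Ze_2$, and put $\mathbf q^T=q^N\zeta^r\xi^M$. At the standard cusp the universal surface is
$$\mathbb G_m^2/\langle(q,\zeta),(\zeta^t,\xi)\rangle .\tag{2.2}$$
This family is invariant under $T\mapsto T\circ\gamma$ for all $\gamma\in GL_2(\mathbb Z)$ whose upper right entry is divisible by $t$.

For admissible $n$, let $Y/\mathbb Q$ classify elliptic curves with a symplectic isomorphism $E[n]\cong\mathbb Z/n\times\mu_n$. Let $\overline Y=Y\cup C$ be its compactification. Gluing $E_1$ and $E_2$ along $\operatorname{diag}(1,-1/t)$ defines a morphism $Y\times Y\to\mathcal X$ onto a Humbert surface of discriminant $n^2$. It extends to
$$(\overline Y\times\overline Y)\setminus(C\times C)\longrightarrow\mathcal X',$$
and sends $C\times Y$ to $D_1$ and $Y\times C$ to $D_2$.

Pulling back (2.1) and taking a Künneth component, we obtain a $G_{\mathbb Q}$-equivariant map
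$$\beta_n:W\longrightarrow H^1_c(Y)\otimes H^1(Y).$$
On the product of the path joining the cusps $v,v'$ and a loop $\gamma\in\Gamma(n)$, the class $\beta_n(\kappa)$ takes the value $\pm(s_v(\gamma)-s_{v'}(\gamma))$. So Theorem 1.2 says that
$$\bigcap_{n>n_0}\ker\beta_n=0\qquad\text{for every }n_0.\tag{2.3}$$

Let $O$ be the strict henselization of $\mathbb Z_\ell$, with fraction field $K$ and residue field $k$. Let $\chi$ be the cyclotomic character modulo $\ell$. Weights of Galois modules are Fontaine–Laffaille weights at $\ell$ [FL], and $\chi^{-j}$ has weight $j$. A module pure of weight $j$ is an unramified twist of $\chi^{-j}$.

The modules $H^1(Y)$ and $H^1_c(Y)$ have weights $0$ and $1$. They are tame at $n$ and unramified outside $n\ell$. Over $k$, their constituents are characters or odd two-dimensional representations with weights $\{0,1\}$.

**Lemma 2.1.** *No non-zero $G_{\mathbb Q}$-submodule of $H^1(Y)$ is unramified at $\ell$.*

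*Proof.* We use a case of Ohta's extension [Oh] of Vatsal's theorem [Va]: if $\ell\ge7$ and $\ell\nmid N\varphi(N)$, then $J_1(N)$ contains no $\mu_\ell$ over $\mathbb Q$.

A submodule as in the lemma lies in $H^1(\overline Y)$, and its constituents are characters of conductor dividing $n$. So the space $M$ of $G_{\mathbb Q(\zeta_n)}$-invariants of $H^1(\overline Y)\otimes k$ is non-zero.

The group $SL_2(\mathbb F_n)$ acts on $M$. It has no invariants, since $H^1(SL_2(\mathbb Z),k)=H^2(SL_2(\mathbb F_n),k)=0$. Hence the upper unipotent subgroup acts non-trivially. The group $\operatorname{Gal}(\mathbb Q(\zeta_n)/\mathbb Q)$ permutes its non-trivial eigenspaces simply transitively, and therefore has a fixed vector.

This gives a $\mu_\ell$ in the Jacobian of $\overline Y$. The covering $X_1(n^2)\to\overline Y$ has degree $n$, so we obtain $\mu_\ell\subset J_1(n^2)$. This contradicts Ohta's theorem. ∎

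**Theorem 2.2.** *$G_{\mathbb Q}$ acts on $W$ by $\chi^{-1}$.*

*Proof.* By (2.3), $W$ is a Fontaine–Laffaille module with weights in $[0,2]$. Since $n_0$ is arbitrary, $W$ is unramified at every prime other than $\ell$, including the divisors of $t$.

**Step 1: The constituents are among $1,\chi^{-1},\chi^{-2}$.** This is clear for constituents of dimension one. Suppose that a constituent $V$ of $W\otimes k$ has larger dimension. It occurs in some $\rho_1\otimes\rho_2$, where the $\rho_i$ are constituents as above and $\dim\rho_1=2$. This tensor product is semisimple because $\ell>2$.

Let $I$ be the closed normal subgroup generated by inertia at $n$. It acts trivially on $V$, so $\dim\operatorname{Hom}_I(\rho_1^\vee,\rho_2)\ge2$. Thus $\rho_1|_I$ is reducible.

If $\rho_1|_I$ is not scalar, then $\rho_1$ is induced from $\mathbb Q(\sqrt{\pm\ell})$. This is impossible, since the ratio of its two inertial characters at $\ell$ has order $\ell\pm1>2$. If $\rho_1|_I$ is scalar, then a twist of $\rho_1$ is odd and irreducible, of level 1 and weight 2. This contradicts [Kh].

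**Step 2: Extensions.** An extension $0\to\chi^{-i}\to E\to\chi^{-j}\to0$ occurring in $W$ has a class in $H^1(\mathbb Z[1/\ell],\chi^{j-i})$. It splits in the following cases.

- If $j-i=2$, then $H^2=K_2(\mathbb Z[1/\ell])/\ell=0$, so $H^1=0$ by the Euler characteristic formula.
- If $j-i=1$, the group is generated by the Kummer class of $\ell$, which is not finite flat.
- If $j=i$, the class is unramified everywhere and hence zero.
- If $j-i=-1$, the class is locally trivial at $\ell$ by the connected–étale sequence. It vanishes by Herbrand's theorem, since $B_2=1/6$.

It is therefore enough to show that $W$ has no submodule isomorphic to $1$ or to $\chi^{-2}$.

Suppose that $\kappa$ spans a submodule $\chi^{-j}$. Let $M_1\subset H^1_c(Y)$ and $M_2\subset H^1(Y)$ be the smallest subspaces with $\beta_n(\kappa)\in M_1\otimes M_2$. They are Galois stable, and $M_2\cong M_1^\vee\otimes\chi^{-j}$.

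If $j=0$, then $M_2$ has weight $0$. It vanishes by Lemma 2.1, so $\kappa=0$ by (2.3). From now on let $j=2$. Then both $M_i$ are pure of weight 1. In particular $M_1$ injects into $H^1(Y)$.

**Step 3: A relation among Fourier coefficients.** For smooth $Z/O$ there are functorial, multiplicative maps
$$\delta:H^i(Z_{\overline K},\mu_\ell^{\otimes i})\to H^0(Z_k,\Omega^i),$$
given on symbols by $d\log$ [BK, §§1, 8]. They commute with finite étale traces.

The map $\delta$ is injective on $M_i(1)\otimes k$. Indeed, $\ell$-torsion $O$-points of a Jacobian inject under reduction, and logarithmic differentials independent over $\mathbb F$ are independent over $k$. It thus suffices to show that $\Omega=\delta(\kappa)$ pulls back to zero on every $Y\times Y$.

By Koecher's principle [La2], the expansion of $\Omega$ on (2.2) is supported on forms $T\ge0$. Let $A(T)$ be the coefficient of $\mathbf q^T\,d\log q\wedge d\log\xi$. Then
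$$A(T\circ\gamma)=A(T)\quad\text{if $\gamma\in SL_2(\mathbb Z)$ is diagonal modulo }t\ell.\tag{2.4}$$
We claim that for primes $p\nmid rt\ell$,
$$(p^2+1)A(pN,r,pM)=pA(p^2N,r,M)+pA(N,r,p^2M).\tag{2.5}$$

To see this, work on the square of the disconnected modular curve with full level $n$ structure. Extend the pull-back of $\kappa$ by zero to the components on which the Weil pairings do not allow gluing. Let $F_i$ and $T_i$ be the Frobenius and Hecke operators at $p$ on the two factors. Let $S$ multiply the first level structure by $p$.

Our class is invariant under the diagonal $GL_2(\mathbb F_n)$ and satisfies $F_1F_2=p^2$. On it, the Eichler–Shimura relations read
$$T_1=F_1+pSF_1^{-1},\qquad ST_2=p^{-1}F_1+p^2SF_1^{-1}.$$
Consequently the class is killed by
$$(pT_1-ST_2)(pST_2-T_1)-(p^2-1)^2S .\tag{2.6}$$

For $\zeta$ of order $n$, the surface (2.2) is glued from $\mathbb G_m/q^n$ and $\mathbb G_m/\xi^n$. The level structures are $(q,\zeta')$ and $(\zeta,\xi)$, with $\zeta'=\zeta^t$. On these Tate curves, $T_1=U_1+pV_1$ and $ST_2=U_2+pV_2$. Here $U_i$ extracts the coefficients with exponent divisible by $p$ and leaves $\zeta'$ unchanged. The operators $V_i$ and $S$ raise $\zeta'$ to the $p$-th power.

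Apply $\delta$ to (2.6) and take the coefficient of $q^N\xi^M$. We obtain a Laurent polynomial in $\zeta$, independent of $n$, which vanishes at infinitely many roots of unity. So it is zero. Only $(p^2+1)U_1U_2-pU_1^2-pU_2^2$ contributes to the exponents prime to $p$. This gives (2.5).

**Step 4: Vanishing.** Let $T$ be positive definite, of discriminant $\Delta$. The order $\mathbb Z[\sqrt\Delta]$ acts on $\mathbb Z^2$ by similitudes of $T$. By the theorem on primes in ray classes, it contains an element $\pi$ with the following properties:

- its norm is a prime $p\nmid2t\ell\Delta$;
- it is congruent modulo $t\ell$ to a rational integer $\equiv2\pmod\ell$.

In particular $p\equiv4\pmod\ell$.

The lattices $\pi\mathbb Z^2$ and $\bar\pi\mathbb Z^2$ are distinct of index $p$. After a change of basis congruent to $1$ modulo $t\ell$, they are $p\mathbb Z\oplus\mathbb Z$ and $\mathbb Z\oplus p\mathbb Z$. Then $T=(pN,r,pM)$ with $p\nmid r$.

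The matrices $\pi^{-1}\operatorname{diag}(p,1)$ and $\bar\pi^{-1}\operatorname{diag}(1,p)$ satisfy the condition of (2.4). They carry $T$ to $(p^2N,r,M)$ and $(N,r,p^2M)$. So (2.5) gives $(p-1)^2A(T)=0$, that is, $A(T)=0$.

Hence the pull-back of $\Omega$ to $Y\times Y$ involves only monomials $q^N\xi^M$ with $tNM$ a square. For large $p$ splitting completely in the field cut out by $H^1(Y)$ and $\mu_{n\ell}$, we have $T_1=2$. This forces the coefficients with $NM\ne0$ to vanish.

Since $q\,d/dq$ is injective on forms of weight 2 modulo $\ell$ [Kz], the pull-back is zero. Therefore $\kappa=0$. ∎

## §3. The first Fourier–Jacobi coefficient of a cohomology class

Let $\mathcal T$ be the set of forms $T=(N,r,1)$ which are indefinite or equal to $t(Y-aX)^2$ with $a\in\mathbb Z$. The substitutions $Y\mapsto\pm Y+aX$ act on $\mathcal T$. Let $\mathcal B$ be the group of invariant functions $\mathcal T\to\mathbb Z_{(\ell)}$ supported on finitely many orbits.

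Let $\mathcal W$ be the group of weakly holomorphic Jacobi forms of weight 0 and index $t$ over $\mathbb Z_{(\ell)}$. These are the sections of the conormal bundle of $D_2$. Taking Fourier coefficients gives a map $\mathcal W\to\mathcal B$. We denote its cokernel by $\mathcal P$.

**Theorem 3.1.** *There is an injective homomorphism $W(1)\to\mathcal P/\ell$.*

We first extend our classes to characteristic $\ell$. Let $X/O$ be the covering of $\mathcal X_O$ given by $\Gamma[3]$. Its group $G$ has order prime to $\ell$. Let $\overline X$ be a smooth projective $G$-equivariant toroidal compactification. Over $O$ and $k$, cohomology of $\mu_\ell$ is taken in the flat topology.

**Lemma 3.2.** *Every $\kappa\in W(1)$ extends to a unique class in $H^2(\mathcal X'_O,\mu_\ell)$ which vanishes on $D_1$ and $D_2$. This class also vanishes on the first infinitesimal neighbourhood of $D_2$.*

*Proof.* We begin by extending $\kappa$ to $\overline X_{\overline K}$. Its residue along a boundary divisor with meridian $\gamma$ is the character $g\mapsto[\tilde g,\tilde\gamma]$ of the local fundamental group.

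Over a zero-dimensional cusp, this commutator pairing is an $SL_2(\mathbb F)$-invariant alternating form on $\operatorname{Sym}^2\mathbb F^2$, hence zero. Over a one-dimensional cusp, the Levi group contains an element acting by $-1$ on $H^2$ of the Heisenberg group. So the extension splits over the Heisenberg group. All splittings agree on the centre, and the residue is again zero.

Thus $\kappa$ extends. Together with the boundary classes, the extension spans a module pure of one weight, by Theorem 2.2 and [FM]. So it is $G_K$-invariant. The field $K$ has cohomological dimension one, and $H^1$ vanishes geometrically for $\overline X$, $X$, $\mathcal X'$ and $D_i$. Hence invariant classes on these spaces descend uniquely to $K$.

Consider the resulting Brauer class on $\overline X_K$. Since $O$ is absolutely unramified, its Swan conductor along the special fibre is at most $\ell/(\ell-1)<2$. We now use [Ka] and [BN, §§2, 3 and Thm. B].

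- If the conductor is 1, the refined Swan conductor gives a non-zero regular 1-form on $\overline X_k$.
- If the conductor is 0, the only obstruction to extending the class is a residue in $H^1(\overline X_k,\mathbb Z/\ell)$.

Both groups vanish, because $H^1(\overline X_{\overline K},\mathbb F)=0$ ([FM] and proper base change). So the class is unramified at the generic point of the special fibre. The same holds on $\mathcal X$, since $\ell\nmid|G|$. By purity [Ce] and the Kummer sequence, $\kappa$ extends to $\mathcal X'_O$.

For $\mathcal X'_O$ and for $D_{i,O}$, restriction of $H^2(\mu_\ell)$ to the generic fibre is injective. This gives uniqueness and the vanishing on $D_i$. The last assertion holds because the conormal bundle of $D_2$ has no higher cohomology. ∎

*Proof of Theorem 3.1.* Represent the class of Lemma 3.2 by a $\mu_\ell$-gerbe $\mathcal G$. Choose a trivialization $s_1$ on $D_1$, and a trivialization $s_2$ on the first neighbourhood of $D_2$. Up to constants, $s_1$ is unique and $s_2$ is unique up to a factor $1+\phi\,\xi$ with $\phi\in\mathcal W\otimes O$.

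The ratio of two trivializations lies in $H^1(\mu_\ell)$. For a regular $k$-algebra $R_0$ we have
$$H^1(R_0[z]/z^2,\mu_\ell)=H^1(R_0,\mu_\ell)\times(1+R_0z).$$
We call the component in $R_0z$ the *linear term*.

**Step 1: Coefficients along an edge.** Let $v=me_1+ae_2$ be primitive, with $m>0$ prime to $t\ell$. Let $R$ be the $(\ell,u,z)$-adic completion of $O[y^{\pm1},u,z]$. Substitute in (2.2)
$$\mathbf q^T=y^{j(T)}u^{T(v)}z^M,\tag{3.1}$$
where $j$ is an integral linear form independent of the other two exponents. Mumford's construction maps $\operatorname{Spec}R\setminus\{u=z=0\}$ to $\mathcal X'$. It sends $u=0$ to $D_1$ and $z=0$ to $D_2$.

The Picard and Brauer groups of $R$ are those of $k[y^{\pm1}]$, hence zero. By purity, the pull-back of $\mathcal G$ has a trivialization $\sigma$. On $u=0$, the ratio $\sigma/s_1$ is a monomial in $y,z$ times a unit of $R/u$. Lifting this unit, we normalize $\sigma$ so that the ratio is a monomial.

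The linear term of $s_2/\sigma$ lies in $k[y^{\pm1}]((u))\,z$. Its terms with negative exponent of $u$ do not depend on $\sigma$. Its terms with exponent zero are the same for all normalized $\sigma$, because $\ell$-th powers have no linear term. So we have a well-defined expression
$$\sum_{T=(N,r,1),\ T(v)\le0}B_v(T)\,\mathbf q^T\pmod u.\tag{3.2}$$

We must check that only monomials $\mathbf q^T$ occur, and that the choice of $j$ is irrelevant. Any two choices of $j$ are compared by a common monomial substitution. For a suitable $j$, the exponents in (3.1) form a lattice of index $m$. Then (3.2) is invariant under the covering group $\mu_m$, so it involves only the $\mathbf q^T$.

**Step 2: The coefficients do not depend on $v$.** Given distinct $v_1,v_2$, substitute
$$\mathbf q^T=u_1^{T(v_1)}u_2^{T(v_2)}z^M$$
over the $(\ell,u_1u_2,z)$-adic completion of $O[u_1,u_2,z]$. The Picard and Brauer groups of this ring are those of $k[u_1,u_2]/(u_1u_2)$, hence zero. So $\mathcal G$ is trivial here too.

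Inverting $u_2$ or $u_1$ and completing gives the charts of Step 1 for $v_1$ and $v_2$. Choose a trivialization normalized along $u_1=0$, and expand the one linear term in both charts. We obtain
$$B_{v_1}(T)=B_{v_2}(T)\qquad\text{if }T(v_1)\le0\text{ and }T(v_2)<0 .$$

The forms $(N,r,1)$ with $T(v)\le0$ for some $v$ as in Step 1 are exactly the elements of $\mathcal T$. For a degenerate form, $v$ is unique. Hence the $B_v$ define one function $B:\mathcal T\to k$.

This function is invariant by the symmetry of (2.2). It is supported on finitely many orbits, because the pole order in the chart for $v=e_1$ is finite. Changing $s_2$ adds the coefficients of $\phi$.

So $\kappa\mapsto B$ is a canonical homomorphism $W(1)\to\mathcal P\otimes k$. It commutes with Frobenius, which acts trivially on $W(1)$ by Theorem 2.2. It therefore takes values in $\mathcal P/\ell$.

Now let $\kappa$ be in the kernel, and choose $s_2$ with $B=0$. By (2.3) it remains to show that $\beta=\beta_n(\kappa)$ vanishes for every admissible $n$.

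**Step 3: The action of $\beta$ on modular forms.** Let $J/O$ be the generalized Jacobian of $(\overline Y,C)$. Then $J[\ell](\overline K)=H^1_c(Y)(1)$ is dual to $H^1(Y)$. So $\beta$ is a Galois-equivariant endomorphism of this module. By Raynaud's theorem [Ra] it extends to $J[\ell]$, with finite flat kernel and image. It thus acts on the invariant differentials
$$\omega_{J[\ell]}=H^0(\overline Y_k,\Omega^1(C)),$$
which are the modular forms of weight 2. Let $\mathcal M$ be the image of this action.

We can compute $\mathcal M$ from the gerbe. The pair $(\mathcal G,s_1)$ pulls back to a relative class on $(\overline Y\times Y,C\times Y)$. Its degree along the first factor can be removed by means of a fixed $O$-point. The Leray spectral sequence then turns it into a $J[\ell]$-torsor $\mathcal Q$ on the second factor.

Up to a constant torsor, $\mathcal Q$ is the push-out by $\beta$ of the torsor obtained from $Y\to J$ and $\ell:J\to J$. This holds on the geometric generic fibre by the definition of $\beta$. It then holds over $O$, by normalizing at an $O$-point and using the normality of $Y$.

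In characteristic $\ell$, a $J[\ell]$-torsor on $Z$ determines a map $\omega_{J[\ell]}\to\Omega^1_Z$, through the cotangent complex of the classifying stack. This map is functorial in the group scheme. For the torsor of $\ell$-th roots of a point $g:Z\to J$, it is $g^*$. Hence $\mathcal M$ is the image of the map attached to $\mathcal Q$.

**Step 4: All forms in $\mathcal M$ have first Fourier coefficient zero.** Let $q_2$ be the parameter at the cusp $\infty$ of the second factor. Let $q_1$ be the parameter at any cusp of the first factor. At this corner the periods of the glued surface are
$$\mathbf q^T=\epsilon(T)\,q_1^{T(v)}q_2^M,$$
where the $\epsilon(T)$ are $n$-th roots of unity and $v$ is as in Step 1, with $m\in\{1,n\}$. So the corner maps to a chart (3.1), with $y$ constant and with $u,z$ constant multiples of $q_1,q_2$.

By purity, $\mathcal G$ extends over $\overline Y\times\overline Y$. The normalized trivializations $\sigma$ rigidify it along $C\times\operatorname{Spec}k[[q_2]]$. Over this strictly henselian base, the rigidified gerbe is the gerbe of $\ell$-th roots of a rigidified line bundle. After removing the degree, this bundle is a point $g\in J(k[[q_2]])$.

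The derivative $g'(0)\in H^1(\overline Y,\mathcal O(-C))$ can be computed from the trivializations $s_2$ on $Y$ and $\sigma$ near the cusps. It is represented by the linear terms of $s_2/\sigma$ modulo $q_1$, that is, by the sums (3.2). These vanish, so $g'(0)=0$.

Along each cusp, $\sigma/s_1$ is a power of $q_2$. So over $k((q_2))$, the torsor $\mathcal Q$ belongs to the product of $g$ and a cocharacter of the torus of $J$ evaluated at $q_2$. Every form in $\mathcal M$ is therefore of the shape
$$g^*\eta+\text{const}\cdot dq_2/q_2 .$$
Its coefficient $a_1$ is $\langle\eta,g'(0)\rangle=0$.

**Step 5: Conclusion.** The endomorphism $\beta$ commutes with the Galois group and with the diamond operators. By the Eichler–Shimura relation it commutes with $T_p$ for $p\nmid n\ell$. The space $\mathcal M$ is also stable under $SL_2(\mathbb F_n)$.

We now argue with $q$-expansions as in [Ma]. Every $f\in\mathcal M$ has $a_i(f)=0$ for $i$ prime to $n\ell$. Subtract from $f$ its average over the unipotent subgroup. The difference is supported on exponents divisible by $\ell$, so it vanishes by [Kz].

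Thus the unipotent subgroup acts trivially on $\mathcal M$, and so does $SL_2(\mathbb F_n)$. There are no forms of level 1 and weight 2, so $\mathcal M=0$.

It follows that the image of $\beta$ is étale over $O$. Its dual is a submodule of $H^1(Y)$ unramified at $\ell$. Lemma 2.1 gives $\beta=0$. ∎

*Proof of Theorem 0.1.* We first check that $\mathcal P$ has no $\ell$-torsion. Let $\phi\in\mathcal W$ map to zero in $\mathcal B/\ell$. For admissible $n$, the modular function $\phi(\tau,1/n)$ then vanishes modulo $\ell$ at every cusp, hence identically. As $n$ is arbitrary, $\phi\equiv0\pmod\ell$. So $\mathcal P$ is torsion-free, and
$$\dim\mathcal P/\ell\le\dim\mathcal P\otimes\mathbb Q=1+s(t).$$
The equality is Borcherds' duality [Bo]. The obstructions to prescribing a principal part are the vector-valued cusp forms of weight $5/2$, and the constant term supplies one further dimension.

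Send the indefinite orbits in $\mathcal T$ to the corresponding Heegner divisors, and the degenerate orbit to the appropriate multiple of the Hodge class. The lattice $2U\oplus\langle-2t\rangle$ splits off two hyperbolic planes. By Bruinier's converse theorem [Br, Thm. 5.12], every relation among these classes therefore comes from a Borcherds product. Thus $\mathcal P\otimes\mathbb Q$ embeds in $\operatorname{Pic}(\mathcal X_{\mathbb C})\otimes\mathbb Q$.

The Picard group is finitely generated [GH, Prop. 2.3]. With the Kummer sequence and Theorem 3.1 we get
$$1+s(t)\le\dim\operatorname{Pic}(\mathcal X_{\mathbb C})/\ell\le\dim W\le1+s(t).$$
So $W$ consists of Chern classes. In particular $H^2(\Gamma,\mathbb Z)\to W$ is onto, and $H_2(\Gamma,\mathbb Z)$ has no $\ell$-torsion. This proves (1).

Since $\ell\nmid|G|$, the group $\operatorname{Br}(\widetilde{\mathcal A}_t)[\ell]$ injects into $\operatorname{Br}(X_{\mathbb C})[\ell]^G$, which vanishes by (1). The torsion of $H^3(\widetilde{\mathcal A}_t,\mathbb Z)$ is a quotient of the Brauer group, so it has no $\ell$-part. In the same way $H^1(\widetilde{\mathcal A}_t,\mathbb F)=0$ by Lemma 1.1, so $H^2$ has no $\ell$-torsion. Poincaré duality gives the other degrees. This proves (2).

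The cusp forms of weight 3 over $k$ or $O$ are the $G$-invariant sections of $\Omega^3$ on $\overline X$. By Theorem 2.2, $H^2(\overline X_{\overline K},\mathbb F)^G$ is pure of weight 1. Hence $H^2(\overline X_k,\mathcal O)^G=0$ by [FM], and $H^1(\overline X_k,\Omega^3)^G=0$ by Serre duality. Cohomology and base change now gives (3). ∎

**Remark 3.3.** Part (2) also holds for all quotients between $\mathcal A_t$ and the minimal Siegel threefold $\mathcal A_t^*$ of [GH], because their degrees are powers of 2. We make no assertion about primes dividing $30t$, nor about torsion in $H^4(\Gamma_t,\mathbb Z)$, which belongs to the open moduli space.

## References

- [BMS] H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$*, Publ. Math. IHÉS 33 (1967).
- [BK] S. Bloch, K. Kato, *$p$-adic étale cohomology*, Publ. Math. IHÉS 63 (1986).
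- [Bo] R. Borcherds, *The Gross–Kohnen–Zagier theorem in higher dimensions*, Duke Math. J. 97 (1999).
- [BN] M. Bright, R. Newton, *Evaluating the wild Brauer group*, Invent. Math. 234 (2023).
- [BL] A. Brownstein, R. Lee, *Cohomology of the symplectic group $Sp_4(\mathbb Z)$, I*, Trans. Amer. Math. Soc. 334 (1992).
- [Br] J. H. Bruinier, *Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors*, Lecture Notes in Math. 1780 (2002).
- [CS] A. Caraiani, P. Scholze, *On the generic part of the cohomology of compact unitary Shimura varieties*, Ann. of Math. 186 (2017).
- [Ce] K. Česnavičius, *Purity for the Brauer group*, Duke Math. J. 168 (2019).
- [FC] G. Faltings, C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.
- [Fo] J.-M. Fontaine, *Schémas propres et lisses sur $\mathbb Z$*, Proc. Indo-French Conference on Geometry, 1993.
- [FL] J.-M. Fontaine, G. Laffaille, *Construction de représentations $p$-adiques*, Ann. Sci. ÉNS 15 (1982).
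- [FM] J.-M. Fontaine, W. Messing, *$p$-adic periods and $p$-adic étale cohomology*, Contemp. Math. 67 (1987).
- [GT] B. Green, T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010).
- [GH] V. Gritsenko, K. Hulek, *Commutator coverings of Siegel threefolds*, Duke Math. J. 94 (1998).
- [HL] L. Hamann, S. Y. Lee, *Torsion vanishing for some Shimura varieties*, arXiv:2309.08705.
- [HH] H. He, J. W. Hoffman, *Picard groups of Siegel modular threefolds and theta lifting*, arXiv:0712.3718.
- [Ka] K. Kato, *Swan conductors for characters of degree one in the imperfect residue field case*, Contemp. Math. 83 (1989).
- [Kz] N. Katz, *A result on modular forms in characteristic $p$*, Lecture Notes in Math. 601 (1977).
- [Kh] C. Khare, *Serre's modularity conjecture: the level one case*, Duke Math. J. 134 (2006).
- [La1] K.-W. Lan, *Arithmetic compactifications of PEL-type Shimura varieties*, Princeton, 2013.
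- [La2] K.-W. Lan, *Higher Koecher's principle*, Math. Res. Lett. 23 (2016).
- [LS] K.-W. Lan, J. Suh, *Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties*, Adv. Math. 242 (2013).
- [Ma] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).
- [MT] A. Mokrane, J. Tilouine, *Cohomology of Siegel varieties with $p$-adic integral coefficients and applications*, Astérisque 280 (2002).
- [Oh] M. Ohta, *$\mu$-type subgroups of $J_1(N)$ and application to cyclotomic fields*, J. Math. Soc. Japan 72 (2020).
- [Ra] M. Raynaud, *Schémas en groupes de type $(p,\dots,p)$*, Bull. Soc. Math. France 102 (1974).
- [St] B. Stroh, *Relèvement de formes modulaires de Siegel*, arXiv:0812.3231.
- [Va] V. Vatsal, *Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves*, J. Inst. Math. Jussieu 4 (2005).
- [We] R. Weissauer, *The Picard group of Siegel modular threefolds*, J. reine angew. Math. 430 (1992).
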